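\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newdefinition{rema}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bB}{\mathbf{B}}

\begin{document}

\title{\large\textbf{A short proof of the blow-up rate for strongly perturbed
semilinear heat equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of V.~T.~Nguyen's theorem that blow-up is of type~I
for a class of perturbed semilinear heat equations, for solutions of any sign
and in the whole Sobolev subcritical range. The Lyapunov functional in
similarity variables yields one integral estimate on parabolic cylinders, and
the rate follows by applying this estimate with two different radii. No
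bootstrap, maximal regularity or Liouville theorem is needed. The argument also
covers the unperturbed equation, and the resulting bound is polynomial in the
size of the data.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the Cauchy problem
\begin{equation}\label{eq:u}
\left\{
\begin{array}{rcl}
u_t &=& \Delta u+|u|^{p-1}u+h(u),\\
u(0)&=& u_0\in L^\infty(\R^n),
\end{array}
\right.
\end{equation}
where $p>1$ and $(n-2)p<n+2$. With the notation
\begin{equation}\label{eq:sigma}
\beta=\frac1{p-1},\qquad \sigma=\frac{2(p+1)}{p-1}-n,
\end{equation}
the second condition says that $\sigma>0$. The perturbation
$h\in\mathcal C^1(\R,\R)$ is assumed to obey
\begin{equation}\label{eq:h}
|h(z)|\le M\left(\frac{|z|^p}{\log^a(2+z^2)}+1\right),
\qquad\text{with } a>1,\ M>0 .
\end{equation}

By a solution on $[0,T)$ we mean the usual classical one. It is bounded on
$\R^n\times[0,\tau]$ for each $\tau<T$, it satisfies Duhamel's formula, and
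$u,u_t,\nabla u,\nabla^2u$ are bounded and continuous on $\R^n\times I$ for
each compact interval $I\subset(0,T)$. It blows up at $T<+\infty$ if
$\|u(t)\|_\infty\to+\infty$ as $t\to T$. Solutions of the ODE $v'=v^p+h(v)$
that blow up at $T$ grow like $(T-t)^{-\beta}$. The problem is to show that $u$
grows no faster, that is, that the blow-up is of type~I.

\medskip
For $x_0\in\R^n$ and $0<T'\le T$, the \emph{similarity variables} of Giga and
Kohn \cite{GK85,GK87} are
\begin{equation}\label{eq:sim}
y=\frac{x-x_0}{\sqrt{T'-t}},\qquad s=-\log(T'-t),\qquad
w_{x_0,T'}(y,s)=(T'-t)^{\beta}u(x,t).
\end{equation}
Whatever the center $(x_0,T')$, the function $w=w_{x_0,T'}$ solves
\begin{equation}\label{eq:w}
w_s=\frac1\rho\,\mathrm{div}(\rho\nabla w)-\beta w+|w|^{p-1}w+g(s,w),
\end{equation}
where $\rho(y)=(4\pi)^{-n/2}e^{-|y|^2/4}$ and
$g(s,z)=e^{-p\beta s}h(e^{\beta s}z)$. By Lemma~\ref{lem:g} in the appendix, we
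may fix positive constants $C_0$ and $s_0$, depending only on $a,p,M$, such
that
\begin{equation}\label{eq:g}
|g(s,z)|\le C_0s^{-a}(|z|^p+1),\qquad\forall z\in\R,\ \forall s\ge s_0 .
\end{equation}

\medskip
For $h\equiv0$, the type~I bound goes back to Giga and Kohn \cite{GK87}, who
needed either $u\ge0$ or $(3n-4)p<3n+8$. Giga, Matsui and Sasayama \cite{GMS}
removed these restrictions. They localize the energy and show that
$\int_s^{s+1}\|w\|_{L^{p+1}(\bB_R)}^{(p+1)q}$ is bounded for every $q$, by
Quittner's bootstrap \cite{Q99}. Each step of the bootstrap combines the
interpolation theorem of Cazenave and Lions \cite{CL} with maximal regularity,
and an interior regularity theorem ends the proof. Nguyen \cite{N} carried this
scheme over to \eqref{eq:u}. It also underlies the later results on
logarithmic nonlinearities \cite{NZ,HZ22} and the recent work of Miura,
Takahashi and Zhanpeisov on non-convex domains \cite{MTZ}. For nonnegative
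solutions there is another approach, through Quittner's Liouville theorem
\cite{Q21}, which does not apply when $u$ changes sign.

\medskip
We keep from \cite{N} only its starting point, a functional modeled on those
of Hamza and Zaag \cite{HZ12}. Let $G(s,z)=\int_0^zg(s,\zeta)\,d\zeta$ and
$\gamma=8C_0\big(\frac{p+1}{p-1}\big)^2$, and set
\begin{align}
\cE[w](s)&=\int_{\R^n}\Big(\frac12|\nabla w|^2+\frac\beta2w^2
-\frac{|w|^{p+1}}{p+1}-G(s,w)\Big)\rho\,dy,\label{eq:E}\\
\cJ[w](s)&=\cE[w](s)\,e^{\frac{\gamma}{a-1}s^{1-a}}+\theta s^{1-a}.\label{eq:J}
\end{align}
The following is Theorem~1 of \cite{N}, which we prove again so that the paper
is self-contained.

\begin{theo}[\textbf{Lyapunov functional}]\label{th:lya}
There are $\hat s_0\ge s_0$ and $\hat\theta_0>0$, depending only on $a,p,M$,
with the following property. Let $\theta\ge\hat\theta_0$ and
$s_2>s_1\ge\hat s_0$, and let $w$ solve \eqref{eq:w}, with
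$w,\nabla w,\nabla^2w$ bounded and continuous on $\R^n\times[s_1,s_2]$. Then
\begin{equation}\label{eq:lya}
\cJ[w](s_2)-\cJ[w](s_1)\le-\frac12\int_{s_1}^{s_2}\!\!\int_{\R^n}w_s^2\rho\,dy\,ds .
\end{equation}
\end{theo}

Our purpose is a new proof of the main result of \cite{N}, its Theorem~2, in
the following slightly sharper form.

\begin{theo}[\textbf{Blow-up rate}]\label{th:rate}
Assume $p>1$, $\sigma>0$ and \eqref{eq:h}. Let $u$ be a solution of
\eqref{eq:u} that blows up at time $T$, and put
\[
s_*=\max\{\hat s_0,-\log T\},\qquad t_*=T-e^{-s_*},\qquad
\Lambda=\max\big\{1,\|w_{0,T}(s_*)\|_\infty\big\}.
\]
Then, with $k=(n+\sigma)(2+\sigma)/\sigma^2$ and a constant $C=C(n,p)$:\\[2pt]
$(i)$ $\ \|w_{x_0,T}(s)\|_\infty\le C\Lambda^k$ for all $x_0\in\R^n$ and all
$s\ge s_*$;\\[2pt]
$(ii)$ $\|u(t)\|_\infty\le C\Lambda^k(T-t)^{-\beta}$ for all $t\in[t_*,T)$.
\end{theo}

\begin{rema}
In the notation of \cite{N}, we obtain $\hat s_1=\hat s_0$, and the dependence
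of the bound on the data is explicit. The growth conditions imposed there on
$h'$ and $h''$ are not used. Taking $h\equiv0$ gives the theorem of \cite{GMS}.
The later parts of \cite{N}, on the asymptotic profiles, are not revisited
here.
\end{rema}

\begin{rema}
The idea is as follows. Theorem~\ref{th:lya} implies that, on cylinders $Q_r$
of radius $r$ and duration $r^2$ with $r\lesssim\sqrt{T-t}$,
\begin{equation}\label{eq:idea}
r^{-2}\iint_{Q_r}|u|^{p+1}\lesssim r^{-\sigma},\qquad
\iint_{Q_r}u_t^2\lesssim r^{-\sigma}.
\end{equation}
A peak of $|u|$ of record height $N$ has width at least of order
$\lambda=N^{-(p-1)/2}$, so it contributes about $\lambda^{-\sigma}$ to
$\int|u|^{p+1}dx$. Since $\sigma>0$, the first bound with $r=K\lambda$, for a
large constant $K$, forces the peak to drop within a time $r^2$. The drop
requires $\iint u_t^2\gtrsim K^{-2}\lambda^{-\sigma}$. The second bound, with
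the largest admissible radius, then gives $\lambda\gtrsim\sqrt{T-t}$, which is
the theorem. This comparison replaces the blow-up criterion, the localized
energy, the interpolation theorem, the bootstrap and the interior regularity
theorem used in \cite{N}.
\end{rema}

\begin{rema}
The separate ingredients are known. Estimates like \eqref{eq:idea}, obtained by
moving the center of a monotonicity formula, are standard in partial regularity
theory and in the supercritical problem; see \cite{St,CDZ,BS,So} and the proof
of \cite[Theorem~3.1]{Du}. The fact that the energy is controlled from below at
no cost when $T'<T$ is used in \cite[Section~2]{MTZ}, following \cite{BS}. The
lower bound on the width of a peak is classical \cite{FM}. That subcritical
scaling makes the dissipation negligible near a high peak is the idea of Giga
\cite{G86}, also used in \cite{GK87}. In those papers it produces a limiting
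steady state, which is excluded by an elliptic Liouville theorem for positive
solutions. What we believe to be new is the use of the first bound in
\eqref{eq:idea}, at an intermediate radius, in place of the Liouville theorem.
This is why neither a sign condition nor a passage to the limit is required.
\end{rema}

Section~\ref{sec:main} contains the proofs of both theorems. Two elementary
lemmas are placed in the appendix.

\section{The Lyapunov functional and the blow-up rate}\label{sec:main}

We first prove Theorem~\ref{th:lya}. We then state the precise form of
\eqref{eq:idea}, deduce Theorem~\ref{th:rate} from it, and finally prove it.
Throughout this section, $C$ and $C_1$ are positive constants depending only on
$n$ and $p$, and $\bB_r(x)$ is the open ball of center $x$ and radius $r$.

\subsection{Monotonicity of the functional}

The computation in this subsection is a condensed version of the one in
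\cite{N}. Choose $\hat s_0\ge s_0$ so large that
\begin{equation}\label{eq:s0}
(p-1)\gamma\,\hat s_0^{-a}\le1\qquad\text{and}\qquad
\frac{\gamma}{a-1}\,\hat s_0^{1-a}\le1 .
\end{equation}
We write $\cE=\cE[w](s)$, $\cJ=\cJ[w](s)$ and
\[
\mu=\frac{p-1}{p+1},\qquad D=\int_{\R^n}w_s^2\rho\,dy,\qquad
P=\int_{\R^n}\big(|w|^{p+1}+1\big)\rho\,dy .
\]

\begin{lemm}\label{lem:energy}
There is $b=b(p)>0$ such that, for $w$ as in Theorem~\ref{th:lya} and
$s\in[s_1,s_2]$,
\begin{align}
&P\le\frac4\mu(\cE+b)+D,\qquad
\int_{\R^n}|\nabla w|^2\rho\,dy\le2\cE+2P,\label{eq:P}\\
&\frac{d\cE}{ds}\le-\frac12D+\gamma s^{-a}(\cE+b).\label{eq:dE}
\end{align}
\end{lemm}

\begin{proof}[\textbf{Proof of Theorem~\ref{th:lya} assuming
Lemma~\ref{lem:energy}}]
By \eqref{eq:s0}, the exponential factor in \eqref{eq:J} lies between $1$ and
$e$. Hence \eqref{eq:dE} gives
\[
\frac{d\cJ}{ds}\le-\frac12D+\big(e\gamma b-(a-1)\theta\big)s^{-a},
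\]
and \eqref{eq:lya} holds with $\hat\theta_0=e\gamma b/(a-1)$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:energy}}]
Let $\varepsilon=2(p+1)C_0s^{-a}$. Then $\gamma s^{-a}=4\beta\varepsilon/\mu$,
so that $\varepsilon\le\mu/4$ by \eqref{eq:s0}. From \eqref{eq:g} and the
inequality $(p+1)|z|\le|z|^{p+1}+p$,
\begin{equation}\label{eq:G}
|zg|+(p+1)|G|\le C_0s^{-a}\big(2|z|^{p+1}+(p+2)|z|\big)
\le\varepsilon\big(|z|^{p+1}+1\big).
\end{equation}
The second inequality in \eqref{eq:P} follows at once from \eqref{eq:E} and
\eqref{eq:G}.

Since $G(s,z)=e^{-(p+1)\beta s}\int_0^{e^{\beta s}z}h$, we have
$\partial_sG=\beta(zg-(p+1)G)$. Testing \eqref{eq:w} against $w_s\rho$ and
against $w\rho$ therefore gives
\begin{align}
\frac{d\cE}{ds}&=-D-\beta\int_{\R^n}\big(wg-(p+1)G\big)\rho\,dy,\label{eq:id1}\\
\mu(P-1)&=2\cE+\int_{\R^n}ww_s\rho\,dy-\int_{\R^n}(wg-2G)\rho\,dy.\label{eq:id2}
\end{align}
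(All the integrals converge because $w_s=\mathcal O(1+|y|)$ by \eqref{eq:w}. To
differentiate $\int|\nabla w|^2\rho$, integrate by parts in the difference
quotient.)

By \eqref{eq:G}, the last integrals in \eqref{eq:id1} and \eqref{eq:id2} are at
most $\varepsilon P$ in absolute value. By Young's inequality,
$|ww_s|\le\frac\mu2w_s^2+\frac\mu4|w|^{p+1}+C(p)$. Thus \eqref{eq:id2} yields
\[
\mu P\le2\cE+\frac\mu2D+\frac\mu2P+2b
\]
for some $b=b(p)>0$, which is the first inequality in \eqref{eq:P}. Inserting
it in \eqref{eq:id1}, we find
\[
\frac{d\cE}{ds}\le-D+\beta\varepsilon P
\le-(1-\beta\varepsilon)D+\gamma s^{-a}(\cE+b).
\]
As $\beta\varepsilon\le\beta\mu/4<1/2$, this proves \eqref{eq:dE}.
\end{proof}

\subsection{Boundedness in similarity variables}

From now on $u$ is as in Theorem~\ref{th:rate}. Let $c=2^{-p}/6$ and
\[
A=\Lambda^{p+1},\qquad N_0=\Lambda(T-t_*)^{-\beta},\qquad t_1=t_*+cN_0^{1-p}.
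\]
Then $\|u(t_*)\|_\infty\le N_0$ and $t_*<t_1<T$. The short-time estimate of
Lemma~\ref{lem:short} gives
\begin{equation}\label{eq:start}
\|u(t)\|_\infty\le2N_0\quad\text{for }t\in[t_*,t_1],\qquad
\|\nabla u(t_1)\|_\infty\le CN_0^{\frac{p+1}2}.
\end{equation}
The Lyapunov functional enters the proof only through the next statement.

\begin{prop}[\textbf{Integral estimate on cylinders}]\label{prop:key}
Let $x_0\in\R^n$, $t_0\ge t_1$ and $r>0$, with $t_0+2r^2<T$. Then
\begin{equation}\label{eq:key}
\int_{t_0}^{t_0+r^2}\!\!\int_{\bB_r(x_0)}
\big(r^{-2}|u|^{p+1}+u_t^2\big)\,dx\,dt\le CA\,r^{-\sigma}.
\end{equation}
\end{prop}

\begin{proof}[\textbf{Proof of Theorem~\ref{th:rate} assuming
Proposition~\ref{prop:key}}]
By \eqref{eq:sim}, $(i)$ and $(ii)$ are equivalent. Fix $\bar t\in[t_*,T)$ and
let
\[
N=\sup_{t_*\le t\le\bar t}\|u(t)\|_\infty .
\]
It suffices to show that $(T-\bar t)^\beta N\le C\Lambda^k$. This is clear if
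$N\le4N_0$, because $k>1$. So we assume $N>4N_0$ and set
$\lambda=N^{-(p-1)/2}$. By \eqref{eq:sigma},
\begin{equation}\label{eq:scal}
N^{p+1}=\lambda^{-n-\sigma},\qquad N^2=\lambda^{2-n-\sigma}.
\end{equation}

\medskip\noindent\textbf{Step 1: a peak of width $\lambda$.}
Pick $(x_0,t_0)\in\R^n\times[t_*,\bar t]$ with $|u(x_0,t_0)|>N/2$. Since
$N/2>2N_0$, \eqref{eq:start} shows that $t_0>t_1$. Hence
$\tau=t_0-cN^{1-p}$ belongs to $[t_*,\bar t]$, and $\|u(\tau)\|_\infty\le N$.
Lemma~\ref{lem:short} gives $\|\nabla u(t_0)\|_\infty\le CN/\lambda$.
Consequently, for some $\delta=\delta(n,p)\in(0,1]$,
\begin{equation}\label{eq:peak}
|u(\cdot,t_0)|\ge N/4\quad\text{on}\quad B=\bB_{\delta\lambda}(x_0).
\end{equation}

\medskip\noindent\textbf{Step 2: two radii.}
Let $R=\frac12\sqrt{T-t_0}$, so that $t_0+2R^2<T$, and suppose that
$\lambda\le r\le R$. By \eqref{eq:key} with radius $r$, there is a time
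$t_2\in(t_0,t_0+r^2)$ for which the first inequality below holds. The second
one is \eqref{eq:key} with radius $R$:
\[
\int_B|u(x,t_2)|^{p+1}dx\le CA\,r^{-\sigma},\qquad
\int_{t_0}^{t_2}\!\!\int_Bu_t^2\,dx\,dt\le CA\,R^{-\sigma}.
\]
We average the inequality $|u(x,t_0)|\le|u(x,t_2)|+\int_{t_0}^{t_2}|u_t|\,dt$
over $B$. By \eqref{eq:peak} and H\"older's inequality,
\[
\frac N4\le C\big(A\lambda^{-n}r^{-\sigma}\big)^{\frac1{p+1}}
+C\,r\big(A\lambda^{-n}R^{-\sigma}\big)^{\frac12}.
\]
Dividing by $N/4$ and using \eqref{eq:scal}, we obtain, with $C_1\ge1$,
\begin{equation}\label{eq:two}
1\le C_1\Big(A\,\frac{\lambda^\sigma}{r^\sigma}\Big)^{\frac1{p+1}}
+C_1\,\frac r\lambda\Big(A\,\frac{\lambda^\sigma}{R^\sigma}\Big)^{\frac12}
\qquad\text{whenever }\lambda\le r\le R.
\end{equation}

\medskip\noindent\textbf{Step 3: conclusion.}
Here we use $\sigma>0$. Define $K\ge1$ by $K^\sigma=(2C_1)^{p+1}A$. Either
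$R/\lambda\le K$, or we may take $r=K\lambda$ in \eqref{eq:two}. In the latter
case the first term on the right equals $1/2$, and therefore
$(R/\lambda)^\sigma\le4C_1^2K^2A$. In both cases
$R/\lambda\le CA^{(2+\sigma)/\sigma^2}$. Since $T-\bar t\le4R^2$,
$N=\lambda^{-2\beta}$ and $A^{2\beta}=\Lambda^{n+\sigma}$, we conclude that
\[
(T-\bar t)^\beta N\le(2R/\lambda)^{2\beta}\le C\Lambda^k. \qedhere
\]
\end{proof}

\subsection{The integral estimate on cylinders}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:key}}]
Let $T'=t_0+2r^2$, $w=w_{x_0,T'}$ and $s_1=-\log(T'-t_1)\ge\hat s_0$. We use
$\cJ$ with $\theta=\hat\theta_0$, so that $\theta s_1^{1-a}\le eb$ by
\eqref{eq:s0}. Since $T'-t_1\le T-t_*$, \eqref{eq:start} gives
\[
\|w(s_1)\|_\infty\le2\Lambda,\qquad
\|\nabla w(s_1)\|_\infty\le C\Lambda^{\frac{p+1}2}.
\]
Together with \eqref{eq:G}, this shows that $\cJ[w](s_1)\le CA$.

Because $T'<T$, the functions $u$ and $\nabla u$ are bounded on
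$\R^n\times[t_1,T']$. Hence $w$ and $\nabla w$ tend to $0$ uniformly as
$s\to+\infty$, and so $\cJ[w](s)\to0$. Theorem~\ref{th:lya} now implies that
\[
0\le\cJ[w](s)\le CA\quad\text{for all }s\ge s_1,\qquad
\int_{s_1}^{+\infty}D\,ds\le CA .
\]
In particular $\cE[w](s)\le CA$ for $s\ge s_1$. Integrating \eqref{eq:P} in
time and using $w^2\le|w|^{p+1}+1$, we get, for every $\bar s\ge s_1$,
\begin{equation}\label{eq:unit}
\int_{\bar s}^{\bar s+1}\!\!\int_{\R^n}
\big(w_s^2+|\nabla w|^2+w^2+|w|^{p+1}\big)\rho\,dy\,ds\le CA .
\end{equation}

It remains to return to the variables $(x,t)$. On the cylinder in
\eqref{eq:key} we have $r^2\le T'-t\le2r^2$. Thus $|y|\le1$, where $\rho$ is
bounded from below, and $s$ ranges over an interval of length $\log2<1$
contained in $[s_1,+\infty)$. Moreover $dx\,dt=(T'-t)^{1+n/2}dy\,ds$ and
\[
|u|^{p+1}=(T'-t)^{-\frac{n+\sigma}2}|w|^{p+1},\qquad
u_t^2=(T'-t)^{-1-\frac{n+\sigma}2}\Big(w_s+\frac y2\cdot\nabla w+\beta w\Big)^2 .
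\]
Therefore \eqref{eq:key} follows from \eqref{eq:unit}. This completes the proof
of Proposition~\ref{prop:key}, and with it that of Theorem~\ref{th:rate}.
\end{proof}

\appendix
\renewcommand*{\thesection}{\Alph{section}}
\section{Appendix: two elementary lemmas}

The first lemma, which is also in \cite{N}, bounds the rescaled perturbation.

\begin{lemm}\label{lem:g}
Under \eqref{eq:h}, estimate \eqref{eq:g} holds with $s_0=1$ and some
$C_0=C_0(a,p,M)$.
\end{lemm}

\begin{proof}
Estimate \eqref{eq:g} is equivalent to
\begin{equation}\label{eq:h2}
|h(z)|\le C_0s^{-a}\big(|z|^p+e^{p\beta s}\big),\qquad
\forall z\in\R,\ \forall s\ge s_0 .
\end{equation}
If $|z|\ge e^{\beta s/2}$, then $\log(2+z^2)\ge\beta s$, so
$|h(z)|\le M\big((\beta s)^{-a}|z|^p+1\big)$. If $|z|\le e^{\beta s/2}$, then
$|h(z)|\le M\big((\log2)^{-a}+1\big)e^{p\beta s/2}$. In both cases
\eqref{eq:h2} follows, because
$1\le e^{p\beta s/2}\le C(a,p)s^{-a}e^{p\beta s}$ for $s\ge1$.
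\end{proof}

The second lemma is the usual short-time consequence of Duhamel's formula.

\begin{lemm}\label{lem:short}
Let $u$ and $t_*$ be as in Theorem~\ref{th:rate}, and let $c=2^{-p}/6$. Suppose
that $N\ge(T-t_*)^{-\beta}$, that $\tau\ge t_*$ satisfies
$\|u(\tau)\|_\infty\le N$, and that $\tau'=\tau+cN^{1-p}<T$. Then
\[
\|u(t)\|_\infty\le2N\quad\text{for }t\in[\tau,\tau'],\qquad
\|\nabla u(\tau')\|_\infty\le C(n,p)N^{\frac{p+1}2}.
\]
\end{lemm}

\begin{proof}
Put $f(z)=|z|^{p-1}z+h(z)$. By \eqref{eq:s0} we have $C_0s_*^{-a}\le1$, so
\eqref{eq:h2} with $s=s_*$ gives $|h(z)|\le|z|^p+N^p$. Hence
$|f(z)|\le3(2N)^p$ for $|z|\le2N$. As long as $\|u\|_\infty\le2N$ and
$t\le\tau'$, the formula
\[
u(t)=e^{(t-\tau)\Delta}u(\tau)+\int_\tau^te^{(t-t')\Delta}f(u(t'))\,dt'
\]
shows that $\|u(t)\|_\infty\le N+3(2N)^pcN^{1-p}=\frac32N$. By continuity, the
bound $2N$ persists up to $\tau'$. Differentiating the same formula in $x$ and
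using $\|\nabla e^{t\Delta}\varphi\|_\infty\le Ct^{-1/2}\|\varphi\|_\infty$, we
obtain
\[
\|\nabla u(\tau')\|_\infty\le CN(\tau'-\tau)^{-\frac12}
+CN^p(\tau'-\tau)^{\frac12}\le CN^{\frac{p+1}2}. \qedhere
\]
\end{proof}

\end{document}
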